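\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Part}[2]{\smallskip\noindent\textbf{Part #1:} #2.\par}
\DeclareMathOperator{\im}{Im}

\title[Semilinear waves with potentials of inverse-square size]
{A necessary and sufficient condition for global existence of small semilinear waves with potentials of inverse-square size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\partial_t^2u-\Delta u+V(x)u=|u|^p$ in dimensions $n\ge3$, below the conformal power, for any measurable potential with $-(n-2)^2/4\le |x|^2V\le C$. No symmetry, smoothness, smallness or asymptotic behavior of $V$ is assumed, and the data need not be radial. We prove that small compactly supported data give global solutions if and only if an explicit ordinary differential equation, built from a positive zero-energy solution, has a global solution. Above the Strauss exponent the two problems have comparable lifespans. When $|x|^2V$ has a limit, the criterion reduces to the Strauss condition and an integral test of Fujita type. In general the two effects interact, and blow-up can occur although both conditions hold.
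\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t^2u-\Delta u+V(x)u=|u|^p,\quad r=|x|,\ (t,x)\in\R_+\times\R^n,\\
u(0,x)=\varepsilon f(x),\quad u_t(0,x)=\varepsilon g(x),
\end{cases}
\end{equation}
where $n\ge3$, $p>1$, $\varepsilon>0$ is small, and $V$ is a real measurable function with $|V|\le C_0r^{-2}$. We ask for which $V$ and $p$ the lifespan $T_\varepsilon$ is infinite, and how it depends on $\varepsilon$ otherwise.

For $V=0$ this is the \emph{Strauss} conjecture. Let $p_S$ be the positive root of
\[
(n-1)p^2-(n+1)p-2=0,\qquad\text{and let}\qquad p_{conf}:=\frac{n+3}{n-1}.
\]
Small solutions are global for $p_S<p\le p_{conf}$, and they can blow up for $p\le p_S$. See \cite{John,GLS,YZ2,TW} and the references there.

A potential of size $r^{-2}$ scales like the Laplacian, so it can change this answer. For $V=V_0r^{-2}$ with a constant $V_0\ge-(n-2)^2/4$, put
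\begin{equation}\label{eq:A}
A:=2+\sqrt{(n-2)^2+4V_0},\qquad p_F(A):=1+\frac{4}{n+A-2}.
\end{equation}
Dai, Kubo and Sobajima \cite{DKS} proved blow-up for $p\le\max(p_S,p_F)$. Dai, Fang and Wang \cite{DFW} proved that this is the critical exponent for radial data, and described the lifespan as a competition between a \emph{Strauss} effect and a \emph{Fujita} effect. Their proof uses the explicit fundamental solution of a radial wave equation in the fractional dimension $A$. Global existence for larger powers had been deduced from Strichartz estimates in \cite{BPST,MZZ}.

For other potentials, existence down to the Strauss exponent has been obtained under short-range assumptions, in dimensions three and four \cite{ST,GHK,MW} or for radial solutions \cite{Kar}. Blow-up results are in \cite{YZ1,LLTW,ITW}, and \cite{AMW} treats a related three-dimensional problem with small scale-critical damping. The existence theory for non-radial data and for more general potentials is posed as an open problem in \cite{DFW}. Here we treat both, through a condition that is necessary and sufficient.

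The condition is expressed by a positive solution $h$ of the stationary equation. We write $h(r)$ for its mean over the sphere of radius $r$.

\begin{definition}\label{def:adm}
The pair $(V,h)$ is \emph{admissible} if $|V|\le C_0r^{-2}$, $h>0$, $-\Delta h+Vh=0$ in $\R^n\setminus\{0\}$, and for some $0\le\sigma<n/(p+1)$
\begin{equation}\label{eq:adm}
h(r_1)\le C_0\,(r_2/r_1)^{\sigma}h(r_2),\qquad 0<r_1\le r_2 .
\end{equation}
We then realize $-\Delta+V$ as the self-adjoint operator $H\ge0$ given by the closure of the form $\int|\nabla(v/h)|^2h^2\,dx$ on $h\,C_0^\infty(\R^n)$.
\end{definition}

By Lemma \ref{le:h}, \emph{every} measurable potential with
\begin{equation}\label{eq:hardy}
-(n-2)^2/4\le r^2V(x)\le C_0
\end{equation}
belongs to a pair that is admissible for all $p<p_{conf}$, and $H$ is then the Friedrichs extension. The definition also allows certain zero-energy resonances.

Throughout, $(f,g)\in H^1\times L^2$ is supported in $\{r\le1\}$.

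\begin{definition}
A \emph{solution} of \eqref{eq:main} on $[0,T)$ is a function $u$, supported in $\{r\le t+1\}$, which lies in $L^{p+1}([0,T']\times\R^n)$ for every $T'<T$ and satisfies Duhamel's formula for $H$. The supremum of such $T$ is $T_\varepsilon$.
\end{definition}

Let $\TT(\varepsilon)\in(1,\infty]$ be the right end of the maximal interval of existence for the system
\begin{equation}\label{eq:ode}
\begin{gathered}
G''=t^{(n-1)(1-p/2)}\,h(t)\,P,\qquad P'=\Big(\frac{G}{t^{(n+1)/2}\,h(t)}\Big)^{p},\\
G(1)=G'(1)=\varepsilon,\qquad P(1)=0 .
\end{gathered}
\end{equation}
Our main result says that \eqref{eq:ode} governs \eqref{eq:main}.

\begin{theorem}\label{th:1}
Let $n\ge3$, $1<p<p_{conf}$, and let $(V,h)$ be admissible. There are constants $c,C>0$, independent of $\varepsilon$, with the following properties.
\begin{enumerate}
\item If $f,g\ge0$ and $g\not\equiv0$, then $T_\varepsilon\le\TT(c\varepsilon)$.
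\item If $p>p_S$, then $T_\varepsilon\ge\frac12\TT(C\varepsilon)-2$.
\end{enumerate}
Moreover, \eqref{eq:main} has a global solution for every $(f,g)$ and all sufficiently small $\varepsilon$ if and only if $\TT(\varepsilon)=\infty$ for some $\varepsilon>0$.
\end{theorem}

When this last property holds we say that $(V,p)$ is \emph{stable}. Next we give explicit criteria.

\begin{theorem}\label{th:2}
Under the assumptions of Theorem \ref{th:1}, the following hold.
\begin{enumerate}
\item If $(V,p)$ is stable, then
\begin{equation}\label{eq:two}
p>p_S\qquad\text{and}\qquad\int_1^\infty\frac{t\,dt}{\big(t^{n-1}h(t)\big)^{p-1}}<\infty .
\end{equation}
\item If $h(t)$ is regularly varying at infinity, then \eqref{eq:two} is also sufficient. This is the case, with index $(A-n)/2$, whenever \eqref{eq:hardy} holds, $h$ is given by Lemma \ref{le:h}, and $r^2V\to V_0$ as $r\to\infty$, at any rate.
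\item If $V_0\le r^2V\le C_0$ with $V_0\ge-(n-2)^2/4$, and $h$ is given by Lemma \ref{le:h}, then $(V,p)$ is stable for $p>\max(p_S,p_F(A))$.
\end{enumerate}
\end{theorem}

The two conditions in \eqref{eq:two} express the Strauss and the Fujita effect. For general potentials they are not the whole answer.

\begin{theorem}\label{th:3}
Let $n\ge5$ and $p_S<p<1+4/n$. There is a smooth radial potential satisfying \eqref{eq:hardy} for which \eqref{eq:two} holds, with a power to spare in the integral, but $(V,p)$ is not stable.
\end{theorem}

\begin{remark}
Some consequences of Theorem \ref{th:2} are worth recording.
\begin{enumerate}
\item The critical exponent is $p_S$ for every potential satisfying \eqref{eq:hardy} when $n=3,4$. In all dimensions it is $p_S$ for every $V$ with $0\le r^2V\le C_0$.
\item The Fujita exponent need not belong to the blow-up range. Let $V=\Delta h/h$ with $h$ smooth, radial and equal to $r^{(A-n)/2}(\ln r)^b$ for large $r$, where $A\ge2$ and $p_F(A)>p_S$. Then $r^2V\to V_0$, and $p=p_F(A)$ is stable exactly when $b(p-1)>1$.
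\item The limit of $r^2V$ does not determine the critical exponent. Let $n=3$, $h=(1+r^2)^{-\sigma/2}$ and $V=\Delta h/h$, with $2-\sqrt2<\sigma<3/4$. This potential has a zero-energy resonance. Its critical exponent is $(4-\sigma)/(2-\sigma)>1+\sqrt2$, although $\lim r^2V>-1/4$.
\end{enumerate}
\end{remark}

\begin{remark}
Part (2) of Theorem \ref{th:1} holds, with the same proof, for any nonlinearity with $F(0)=0$ and $|F(u)-F(v)|\le C(|u|+|v|)^{p-1}|u-v|$. We do not treat $p\ge p_{conf}$, resonances that violate \eqref{eq:adm}, or lower bounds for the finite lifespan when $p\le p_S$.
\end{remark}

In \eqref{eq:ode}, $G$ stands for $\int uh\,dx$, and $P$ stands for the $p$-th power of the $L^p$ norm of the radiation emitted so far. The wave inside the light cone radiates, and the radiation feeds $G$ through the nonlinearity. In Theorem \ref{th:3}, the radiation carries the solution across a range of scales where the potential is repulsive, and the solution is then amplified where it is attractive.

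The blow-up proof uses positive exponentially growing solutions as test functions, as in \cite{YZ1,YZ2,LLTW}. The existence proof starts from the weighted Strichartz estimate of Georgiev, Lindblad and Sogge \cite{GLS} and Agmon's limiting absorption method \cite{Ag}. Its main step is Lemma \ref{le:full}. That lemma shows that, in the relevant norms, the solution operator obeys the bound of the free one up to a single term involving $\iint|F|h$. It has no loss in the rate of decay along the cone, which is what makes the two halves of Theorem \ref{th:1} match. The use of $h$ to find a Fujita exponent is familiar from heat equations \cite{Zh,Is}.

Section \ref{sec:2} collects properties of $H$ and of \eqref{eq:ode}. Section \ref{sec:3} proves the upper bound for the lifespan. The linear estimates are in Section \ref{sec:4} and the lower bound is in Section \ref{sec:5}. Section \ref{sec:6} contains the analysis of \eqref{eq:ode} that completes the three theorems.

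\section{Some preparations}\label{sec:2}

We write $a\lesssim b$ for $a\le Cb$, $a\approx b$ for $a\lesssim b\lesssim a$, and $\jb a=(1+|a|^2)^{1/2}$. The letter $N$ denotes an arbitrarily large number. We set
\[
k:=n-1,\qquad q:=p+1,\qquad \vartheta:=1-2/q .
\]
The class of admissible pairs with given $C_0,\sigma$ is invariant under
\[
(V,h)\mapsto(L^2V(L\cdot),h(L\cdot)),\qquad L>0.
\]
The constants in our linear estimates are uniform in this class.

\subsection{The function $h$ and the operator $H$}

By Harnack's inequality on annuli, $h(x)\approx h(|x|)$ and $h(2r)\approx h(r)$. Hence $h(r_2)/h(r_1)$ is bounded above and below by powers of $r_2/r_1$.

\begin{lemma}\label{le:h}
Let $V_0\le r^2V\le C_0$ with $V_0\ge-(n-2)^2/4$. There is a positive solution $h$ such that $r^{(n-A)/2}h(r)$ is nondecreasing. The pair $(V,h)$ is admissible for all $p<p_{conf}$, and $H$ is the Friedrichs extension from $C_0^\infty(\R^n\setminus\{0\})$.
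\end{lemma}

\begin{proof}
With $s=\ln r$ and $v=r^{(n-A)/2}h$, the equation becomes
\[
v_{ss}+(A-2)v_s+\Delta_{S^{n-1}}v=(r^2V-V_0)v .
\]
Solve it on $|s|\le N$ with $v_s=0$ at $s=-N$ and $v=1$ at $s=N$. The solution is positive. Its spherical mean satisfies $(e^{(A-2)s}\bar v_s)_s\ge0$, so $\bar v$ is nondecreasing. Normalize $\bar v(0)=1$ and let $N\to\infty$ along a subsequence, using Harnack's inequality.

Now \eqref{eq:adm} holds with $\sigma=(n-2)/2<n/q$. Since $h\lesssim r^{-(n-2)/2}$ near $0$, logarithmic cutoffs show that functions vanishing near $0$ are dense in the form domain. On these the form equals $\int|\nabla v|^2+V|v|^2$.
\end{proof}

Let $Q$ be the form domain of $H$, with norm $\|(1+H)^{1/2}v\|_{L^2}$. It contains $H^1$ by Hardy's inequality, and away from the origin the two norms are equivalent. Put
\[
\Psi_L(x):=h(x)/h(|x|+L).
\]

\begin{lemma}\label{le:heat}
The wave equation for $H$ has propagation speed one. For even $m\in C_0^\infty(\R)$, the kernel of $m(L\sqrt H)$ satisfies
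\begin{equation}\label{eq:ker}
|m(L\sqrt H)(x,x')|\lesssim L^{-n}\Psi_L(x)\Psi_L(x')\jb{(x-x')/L}^{-N}.
\end{equation}
Also $Q\subset L^q$. If $\phi>0$ solves $H\phi+\phi=0$ weakly in a ball $B_{2R}$, then $\phi/h$ satisfies Harnack's inequality on $B_R$, with a constant depending on $R$.
\end{lemma}

\begin{proof}
The operator $h^{-1}Hh$ is the weighted Laplacian for $d\mu=h^2dx$. We check doubling and the Poincar\'e inequality, following \cite{GS}. Since $\sigma<n/2$,
\[
\mu(B(x,L))\approx L^nh(|x|+L)^2,
\]
so $\mu$ is doubling. On balls with $|x|\ge2L$ the weight is comparable to a constant. The weak Poincar\'e inequality for the other balls follows from that for balls $B(0,L)$. Let $w_j$ be the mean of $w$ on $A_j=\{2^{-j-1}L\le r<2^{-j}L\}$. For $j\ge i$ we have $\mu(A_j)\lesssim2^{-(j-i)(n-2\sigma)}\mu(A_i)$. Thus
\[
\sum_{j\ge0}\mu(A_j)|w_j-w_0|^2\lesssim\sum_{i\ge0}\mu(A_i)|w_{i+1}-w_i|^2\lesssim L^2\int_{B(0,L)}|\nabla w|^2d\mu .
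\]
Adding the Poincar\'e inequalities on the $A_j$ gives the claim.

Doubling and the weak Poincar\'e inequality imply the parabolic Harnack inequality and Gaussian heat kernel bounds \cite{St}. The former, applied to $e^t\phi/h$, is the last assertion. The latter give finite propagation speed \cite{Si} and \eqref{eq:ker} \cite{CKP}.

Finally $\Psi_L\lesssim\max(1,(L/r)^\sigma)$ and $\sigma<n/q$. So \eqref{eq:ker} gives $\|m(L\sqrt H)\|_{L^2\to L^q}\lesssim L^{-n\vartheta/2}$. As $n\vartheta<2$, a dyadic summation yields $Q\subset L^q$.
\end{proof}

In particular $L^{q'}\subset Q^*$, so Duhamel's formula makes sense in $C_tL^2$.

\begin{lemma}\label{le:phi}
For $L>0$ and any ball $B$ centered at $0$, there is a positive weak solution of $H\phi_L=-L^{-2}\phi_L$ in $B$ with
\[
\phi_L\gtrsim h/h(L)\quad\text{for }r\le2L,\qquad \phi_L\lesssim\Psi_L\,\jb{r/L}^{-k/2}e^{r/L}\quad\text{in }B .
\]
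The constants do not depend on $L$ or $B$.
\end{lemma}

\begin{proof}
By scaling take $L=1$, and enlarge $B$ to a large ball $B_R$. Let $\phi>0$ solve the Dirichlet problem with boundary value $R^{-k/2}e^R$. There is a fixed $R_0\ge2$ such that, for $r\ge R_0$, we have $V+1>0$ and the functions $\Phi_\pm=r^{-k/2}e^r(1\pm r^{-1/2})$ are a supersolution and a subsolution. With $M=\max_{r=R_0}\phi$, the maximum principle gives
\[
\Phi_--\Phi_-(R_0)\le\phi\le\Phi_++M\qquad(R_0\le r\le R).
\]
The left inequality and Harnack's inequality show that $M\gtrsim1$. Lemma \ref{le:heat} shows that $\phi\approx Mh/h(1)$ on $B_{R_0}$. Take $\phi_1=\phi/M$.
\end{proof}

\subsection{The ordinary differential equation}

Set
\[
\theta(t):=\frac{t^{\frac2{p-1}-k}}{h(t)},\qquad \delta:=\frac{kp}2-1-\frac2{p-1},\qquad y(t):=\frac{\theta(t)G(t)}t .
\]
Then $\theta(2t)\approx\theta(t)$, and $\delta>0$ exactly when $p>p_S$. The integral in \eqref{eq:two} is $\int_1^\infty\theta^{p-1}dt/t$. Integrating \eqref{eq:ode} gives
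\begin{equation}\label{eq:y}
\begin{gathered}
y(t)=\varepsilon\theta(t)+\int_1^t\KK(t,s)\,y(s)^p\,\frac{ds}s,\\
\KK(t,s):=\int_s^t\Big(1-\frac\tau t\Big)\frac{\theta(t)}{\theta(\tau)}\Big(\frac s\tau\Big)^{\delta}\frac{d\tau}\tau .
\end{gathered}
\end{equation}
Since $G$ increases, $y(s)\lesssim y(t)$ for $s\le t\le8s$. By monotone iteration, a locally bounded nonnegative supersolution of \eqref{eq:y} on $[1,T)$ implies $\TT(\varepsilon)\ge T$.

\begin{lemma}\label{le:bd}
We have $y(t)\le C$ for $t<\TT(\varepsilon)/2$, with $C$ independent of $\varepsilon$.
\end{lemma}

\begin{proof}
On $[t,2t]$ the coefficients of \eqref{eq:ode} are comparable to constants. As $G',P\ge0$, the function $z(s)=y(t)G(ts)/G(t)$ satisfies
\[
z(s)\ge y(t)+c\int_1^s(s-s')^2z(s')^p\,ds',\qquad1\le s\le2 .
\]
The solution of the corresponding equation blows up at $s=1+c'y(t)^{-(p-1)/3}$. This point must exceed $2$.
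\end{proof}

\section{Blow-up}\label{sec:3}

We prove part (1) of Theorem \ref{th:1}. Let $u$ be a solution on $[0,T)$, and in this section let
\[
G(t)=\int uh\,dx,\qquad G_L(t)=\int u\phi_L\,dx .
\]
Here $\phi_L$ is given by Lemma \ref{le:phi} on a ball much larger than the support of $u$ up to the time considered. After a cutoff outside that support, $h$ and $\phi_L$ lie in the domain of $H$. Hence
\[
G''=\int|u|^ph\,dx,\qquad G_L''-L^{-2}G_L=\int|u|^p\phi_L\,dx .
\]

Fix $1\le L\le t<T$. For $0\le t'\le L$ we have $L\sinh((t-t')/L)\gtrsim e^{t/L}(L-t')$. Also $\phi_L\gtrsim h/h(L)$ on the support of $u(t')$. Solving the two equations and using $f,g\ge0$, we get
\begin{equation}\label{eq:b1}
e^{-t/L}G_L(t)\gtrsim G(L)/h(L).
\end{equation}

Put $\xi=t+1-r$. For $\xi\ge0$ we claim that
\begin{equation}\label{eq:b2}
e^{-t/L}\phi_L(x)\lesssim\frac{h(x)}{h(t)}\Big(\frac Lt\Big)^{k/2}e^{-\xi/(2L)} .
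\end{equation}
For $r\ge t/2$ this is Lemma \ref{le:phi}. For $r\le t/2$ that lemma gives the bound with $e^{-\xi/L}$ and an additional power of $t/L$. The power is absorbed because $\xi\ge t/2$.

Now define
\[
\bar u(\xi)=t^{-k/2}h(t)^{-1}\int_{r=t+1-\xi}|u(t,x)|\,h\,dS\quad(0\le\xi\le t+1),
\]
and $\bar u=0$ for larger $\xi$. By \eqref{eq:b1} and \eqref{eq:b2},
\[
\frac{G(L)}{L^{(n+1)/2}h(L)}\lesssim\frac1L\int_0^\infty e^{-\xi/(2L)}\bar u(\xi)\,d\xi=\int_0^\infty e^{-s/2}\,\bar u(Ls)\,ds .
\]
Take the $L^p(dL)$ norm and use Minkowski's inequality, noting that $e^{-s/2}s^{-1/p}$ is integrable. Then apply H\"older's inequality on each sphere, where $\int h\,dS\lesssim t^kh(t)$ by \eqref{eq:adm}. We obtain
\[
\int_1^t\Big(\frac{G(L)}{L^{(n+1)/2}h(L)}\Big)^pdL\lesssim\int_0^\infty\bar u^p\,d\xi\lesssim\frac{G''(t)}{t^{k(1-p/2)}h(t)} .
\]
Also $G(1),G'(1)\ge\varepsilon\int gh\,dx$. So a small constant multiple of $\theta G/t$ is a supersolution of \eqref{eq:y} on $[1,T)$, with $c\varepsilon$ in place of $\varepsilon$. Therefore $T\le\TT(c\varepsilon)$. \qed

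\section{Estimates for the linear solution}\label{sec:4}

In this section and the next, $p_S<p<p_{conf}$. Put
\[
\gamma:=\frac k2-\frac nq,\qquad\eta:=\frac1q-\gamma,\qquad a:=\gamma+\frac1q=\frac{k\vartheta}2 .
\]
The two conditions on $p$ mean $p\gamma>1/q$ and $\eta>0$. We shall use the identities
\begin{equation}\label{eq:id}
n\vartheta=2\gamma+1,\qquad\vartheta+\eta=1-a,\qquad2\gamma+\vartheta=1-2\eta .
\end{equation}
Fix $\kappa\in(0,1)$ and $0<\iota<(1-\kappa)\eta$, and let $\omega:=(1+\kappa)\gamma$.

Let $E$ and $E_0$ be the forward solution operators of $\partial_t^2+H$ and $\partial_t^2-\Delta$. Let $\RR(z)=(H-z^2)^{-1}$ and $\RR_0(z)=(-\Delta-z^2)^{-1}$ for $\im z>0$. The letter $b$ denotes a smooth function supported in a fixed compact subset of $\R\setminus\{0\}$, and $\tilde b$ is another such function, equal to $1$ on that set. Constants depend on finitely many derivatives of $b$. With $D_t=i\partial_t$, the operator $E_0^b:=b(D_t)E_0$ is the Fourier multiplier in time with symbol $b(\lambda)\RR_0(\lambda+i0)$. We define $E^b$ in the same way.

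For dyadic $T,U\ge1$, let $D(T,U)\subset\R^{1+n}$ be the set where $T\le\jb{|t|+r}<2T$ and $U\le\jb{t-r}<2U$. It is empty unless $U\le T$, and its measure is $O(T^nU)$. Define
\begin{align*}
\|u\|_X&:=\sup_{T,U}T^{\gamma}U^{\kappa\gamma}\|u\|_{L^q(D(T,U))},\\
\|F\|_Y&:=\big\|\jb{|t|+r}^{1/q+\iota}\jb{t-r}^{\kappa/q}F\big\|_{L^{q'}}.
\end{align*}
For $F$ supported in a fixed cylinder $\{r\le R_1\}$, also define
\[
\|F\|_Z:=\sup_{\Lambda\ge1}\Lambda^\omega\|F\|_{L^q_tL^{q'}_x(\Lambda\le\jb t<2\Lambda)} .
\]

\subsection{Estimate for the free solution}

We use the following result \cite[Theorem 1.2]{GLS}. If $2\le q\le2(n+1)/(n-1)$, $\gamma_1<\gamma$, $\gamma_2>1/q$, and $F$ is supported in $\{t-r\ge1\}$, then
\begin{equation}\label{eq:GLS}
\|(t^2-r^2)^{\gamma_1}E_0F\|_{L^q}\lesssim\|(t^2-r^2)^{\gamma_2}F\|_{L^{q'}} .
\end{equation}

\begin{lemma}\label{le:free}
We have $\|E_0^bF\|_X\lesssim\|F\|_Y$ and $\|E_0^bF\|_X\lesssim\|F\|_Z$. Moreover, there is $c>0$ such that
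\begin{equation}\label{eq:small}
\|E_0^b(1_{r\ge\varrho}Vu)\|_X\lesssim\varrho^{-c}\|u\|_X,\qquad\varrho\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By the asymptotics of Hankel functions, the convolution kernel $K$ of $E_0^b$ satisfies
\begin{equation}\label{eq:K}
\begin{aligned}
|K(t,x)|&\lesssim(r^{2-n}+r^{-k/2})\jb{t-r}^{-N},\\
K(t,x)&=r^{-k/2}K_0(t-r)+O(r^{-k/2-1})\quad(r\ge1),
\end{aligned}
\end{equation}
where $K_0$ is a Schwartz function. In Parts 1--3, $F$ is supported in $D(T',U')$, $\|F\|_{L^{q'}}=1$, and $I(T,U):=T^\gamma\|E_0^bF\|_{L^q(D(T,U))}$.

\Part{1}{A bound without decay in $U$}
Convolution with $K(t)$ is bounded on $L^2$ uniformly in $t$, since its spatial symbol is bounded. The part of $K(t)$ in $r\le1$ is $O(\jb t^{-N})$ in $L^1\cap L^{q/2}$. The rest is $O(\jb t^{-k/2})$ in $L^\infty$. Interpolating, we find that convolution with $K(t)$ maps $L^{q'}$ to $L^q$ with norm $O(\jb t^{-a})$.

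For $T\lesssim T'$, Young's inequality in time gives $\|E_0^bF\|_{L^q(D(T,U))}\lesssim T'^{\,2/q-a}=T'^{\,\eta}$. For $T\gg T'$, the part of $D(T,U)$ with $|t|\ge T/4$ contributes $O(T^{1/q-a}T'^{\,1/q})$, and the rest is negligible by \eqref{eq:K}. In both cases
\begin{equation}\label{eq:f1}
I(T,U)\lesssim T'^{\,1/q}.
\end{equation}

\Part{2}{A bound with decay in $U$}
Translate time by a large multiple of $U'$. In the new time $\tilde t$, we have $\tilde t-r\approx U'$ and $\tilde t+r\lesssim T'$ on the support of $F$. On the support of $E_0F$ we have $\jb{t-r}\lesssim\tilde t-r$ and $\jb{|t|+r}\lesssim\tilde t+r$. We apply \eqref{eq:GLS}, and then $b(D_t)$, which is convolution in time with a Schwartz function. For every $\nu>0$ this gives
\[
I(T,U)\lesssim T^\nu U^{-\gamma+\nu}(T'U')^{1/q+\nu}.
\]

We now remove the factor $T^\nu$. Let $T\ge T_1:=(C_1T'U)^{N_1}$, with $C_1,N_1$ large, dyadic $T_1$, and $N_1$ depending only on $n$. On $D(T,U)$ we have $r\approx T$ and $|x-x'|=r-x'\cdot x/r+O(T'^2/r)$ for $|x'|\lesssim T'$. So \eqref{eq:K} gives
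\[
r^{k/2}E_0^bF=\Phi(t-r,x/r)+O(T'^{\,n+3}/r)
\]
with a function $\Phi$ that does not depend on $T$. Since $\gamma=k/2-n/q$, the quantity $I(T,U)$ is comparable to the $L^q$ norm of $\Phi$ on $\{U\le\jb{t-r}<2U\}$, up to an error $O(U^{-1})$. Hence $I(T,U)\lesssim I(T_1,U)+U^{-1}$. For $T\le T_1$ we use $T^\nu\le T_1^\nu$. After renaming $\nu$, we have for all $T$
\begin{equation}\label{eq:f2}
I(T,U)\lesssim U^{-\gamma+\nu}(T'U')^{1/q+\nu}.
\end{equation}

\Part{3}{The bound in $Y$}
Take the geometric mean of \eqref{eq:f2} and \eqref{eq:f1}, giving \eqref{eq:f2} the weight $\kappa\gamma/(\gamma-\nu)$. For small $\nu$, and since $U'\le T'$, we get
\[
U^{\kappa\gamma}I(T,U)\lesssim T'^{\,1/q+\iota/2}U'^{\,\kappa/q}.
\]
Summing over $T'$ and $U'\le T'$ proves the first estimate.

\Part{4}{The potential in $r\ge|t|/C_2$}
Here $C_2$ is a fixed large constant, and $\|u\|_X=1$ from now on. In this region $|V|\lesssim T^{-2}$ on $D(T,U)$. By H\"older's inequality and \eqref{eq:id}, the $Y$ norm of the piece of $Vu$ in $D(T,U)$ is at most a constant times
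\[
T^{1/q+\iota}U^{\kappa/q}\cdot T^{-2}(T^nU)^\vartheta\cdot T^{-\gamma}U^{-\kappa\gamma}
=T^{\iota-\vartheta-\eta}U^{\vartheta+\kappa\eta}\le T^{\iota-(1-\kappa)\eta}.
\]
The sum over $U\le T$ and $T\gtrsim\varrho$ is $O(\varrho^{-c})$.

\Part{5}{The potential in $r<|t|/C_2$, and the bound in $Z$}
Let $F$ be supported in $r\le2R$ with $R\ge1$. Let $S_\rho$ be $\R\times\{\rho\le r<2\rho\}$ for $\rho>R$, and $\R\times\{r<2R\}$ for $\rho=R$. The bound
\[
\|1_{r\le2\rho}\RR_0(\lambda+i0)1_{r\le2R}\|_{L^2\to L^2}\lesssim(\rho R)^{1/2}
\]
of \cite{AH} and Plancherel's theorem give $\|E_0^bF\|_{L^2(S_\rho)}\lesssim(\rho R)^{1/2}\|F\|_{L^2}$. From \eqref{eq:K} we get $\|E_0^bF\|_{L^\infty(S_\rho)}\lesssim\rho^{-k/2}R^n\|F\|_{L^\infty}$. Therefore
\begin{equation}\label{eq:f3}
\|E_0^bF\|_{L^q(S_\rho)}\lesssim\rho^{-\gamma}R^{n\vartheta+1/q}\|F\|_{L^q}.
\end{equation}

Take for $F$ the piece of $Vu$ with $r\approx R$ and $|t|\approx\Lambda\gtrsim C_2R$, so that $\|F\|_{L^q}\lesssim R^{-2}\Lambda^{-\omega}$. For $(t',x')$ in its support,
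\[
t-t'-|x-x'|=(t-r)-t'+O(R).
\]
So, unless $U\approx\Lambda$, \eqref{eq:K} bounds the norm of $E_0^bF$ in $L^q(D(T,U))$ by $T^{-\gamma}(U+\Lambda)^{-N}$. If $U\approx\Lambda$, then $T\approx\Lambda+\rho$ on $D(T,U)\cap S_\rho$, and so $T^\gamma\rho^{-\gamma}\lesssim(\Lambda/R)^\gamma$. By \eqref{eq:f3}, summed over $\rho$,
\[
T^\gamma U^{\kappa\gamma}\|E_0^bF\|_{L^q(D(T,U))}\lesssim\Lambda^\omega R^{-\gamma}R^{n\vartheta+1/q}R^{-2}\Lambda^{-\omega}=R^{a-1}.
\]
Since $a<1$, summing over $\Lambda$ and $R\gtrsim\varrho$ completes the proof of \eqref{eq:small}.

When $R\approx R_1$ is fixed, \eqref{eq:K} and Young's inequality give \eqref{eq:f3} with $\|F\|_{L^q_tL^{q'}_x}$ on the right. The same summation in $\Lambda$ then proves the bound in $Z$.
\end{proof}

\subsection{Estimate for the resolvent}

For a space $\mathcal E$ of functions or distributions, write $\mathcal E_s=\jb x^{-s}\mathcal E$. Let $z$ range over a bounded subset of $\{\im z>0\}$ that stays away from $0$. We recall three standard facts \cite{Ag}.
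\begin{itemize}
\item $\RR_0(z):H^{-1}_s\to H^1_{-s'}$ is uniformly bounded for $s,s'>1/2$.
\item $\RR_0(z):H^{-1}_s\to H^1_{-s}$ is H\"older continuous in $z$, of any order less than $\min(s-1/2,1)$.
\item If $\lambda\ne0$ is real, $w\in L^2_s$ with $s>1/2$, and $\im\langle\RR_0(\lambda+i0)w,w\rangle=0$, then $\RR_0(\lambda+i0)w\in L^2_{s-1}$.
\end{itemize}

\begin{lemma}\label{le:lap}
Let $1/2<s<3/2$ and $0<\beta<s-1/2$. Then $\RR(z):Q^*_s\to Q_{-s}$ is bounded and $\beta$-H\"older continuous in $z$, uniformly in the admissible class.
\end{lemma}

\begin{proof}
Let $0\le J\le1$ be smooth, zero near $0$ and one for large $r$. Set
\[
B=HJ+J\Delta=VJ-[\Delta,J],\qquad B^*=JH+\Delta J=VJ+[\Delta,J].
\]
Then
\begin{equation}\label{eq:res}
\RR J=(J-\RR B)\RR_0,\qquad J\RR=\RR_0(J-B^*\RR).
\end{equation}

\Part{1}{Boundedness}
We may assume $s<1$. Testing the equation with $\jb x^{-2s}u$ shows that $u=\RR(z)F$ satisfies $\|u\|_{Q_{-s}}\lesssim\|u\|_{L^2_{-s}}+\|F\|_{Q_s^*}$. So if the bound fails, there are admissible pairs $(V_j,h_j)$, points $z_j$ and functions $u_j=\RR_j(z_j)F_j$ with
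\[
\|u_j\|_{L^2_{-s}}=1,\qquad\|u_j\|_{Q_{-s}}\lesssim1,\qquad\|F_j\|_{Q_s^*}\to0 .
\]
Along a subsequence, $r^2V_j\to r^2V$ weakly-$*$ and $z_j\to\lambda\neq0$. By the spectral theorem $\lambda$ is real.

By \eqref{eq:res}, $Ju_j=\RR_0(z_j)w_j$ with $w_j=JF_j-B_j^*u_j$, and $B_j^*u_j$ is bounded in $L^2_{2-s}$. Hence $Ju_j$ is bounded in $L^2_{-s'}$ for $1/2<s'<s$. In addition, $u_j$ is bounded in $H^1_{loc}(\R^n\setminus\{0\})$, and in $L^q$ near $0$. So a subsequence converges in $L^2_{-s}$ to some $u\neq0$. The limit solves $-\Delta u+Vu=\lambda^2u$ away from $0$, and $Ju=\RR_0(\lambda+i0)w$ with $w=-B^*u\in L^2_{2-s}$. Moreover,
\[
|\im\langle w_j,Ju_j\rangle|=|\im z_j^2|\,\|Ju_j\|_{L^2}^2\le|\im z_j^2|\,\|u_j\|_{L^2}^2=|\im\langle F_j,u_j\rangle|\to0 .
\]
Thus $\im\langle w,Ju\rangle=0$, and the third fact above gives $Ju\in L^2$.

A solution of $-\Delta u+Vu=\lambda^2u$ that is square integrable near infinity vanishes near infinity when $V=o(1/r)$. This is Kato's theorem \cite{Kato}; see also \cite[Section XIII.13]{RS}. By unique continuation $u=0$, a contradiction.

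\Part{2}{H\"older continuity}
Let primes denote evaluation at $z'$. We insert $1=(1-J^2)+J^2$ into $\RR-\RR'=(z^2-z'^2)\RR\RR'$ and use \eqref{eq:res}, as in \cite{Vo}. This gives
\[
\RR-\RR'=(z^2-z'^2)\RR(1-J^2)\RR'+(J-\RR B)(\RR_0-\RR_0')(J-B^*\RR').
\]
The operators $B$ and $B^*$ gain two powers of $\jb x$, and $2-s>1/2$. By Part 1, the outer factors in the last term are therefore bounded from $Q_s^*$ to $H_s^{-1}$ and from $H^1_{-s}$ to $Q_{-s}$. The first term is $O(|z-z'|)$.
\end{proof}

\subsection{Estimate at unit frequency}

\begin{lemma}\label{le:unit}
We have $\|E^bF\|_X\lesssim\|F\|_Y$, uniformly in the admissible class.
\end{lemma}

\begin{proof}
By density we may assume that $F$ has compact support.

\Part{1}{The far part of the potential}
Let $V_\infty=1_{r\ge\varrho}V$, with $\varrho$ large and fixed. The resolvent $\RR_\infty$ of $-\Delta+V_\infty$ is given, up to the real axis, by the Neumann series $\sum_j(-\RR_0V_\infty)^j\RR_0$, which converges in the weighted $L^2$ spaces above. The multiplier with symbol $b\,\RR_\infty$ is then
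\[
E_\infty^b=\sum_{j\ge0}(-E_0^{\tilde b}V_\infty)^jE_0^b .
\]
By Lemma \ref{le:free}, it maps both $Y$ and $Z$ to $X$.

Take $J=0$ for $r\le\varrho$ and $J=1$ for $r\ge2\varrho$, and let $R_1=4\varrho$. Since $JV=JV_\infty$, we have
\begin{equation}\label{eq:glue}
\RR=J\RR_\infty+\RR\big(1-J+[\Delta,J]\RR_\infty\big),\qquad J\RR=\RR_\infty\big(J-[\Delta,J]\RR\big).
\end{equation}
The first identity gives
\[
E^bF=Jv+E^{\tilde b}F_1,\qquad v=E_\infty^bF,\qquad F_1=(1-J)b(D_t)F+[\Delta,J]v .
\]
We know that $\|v\|_X\lesssim\|F\|_Y$, and $\partial_t^2v$ satisfies the same bound. We have $\omega\le(1+\kappa)/q$, and $b(D_t)$ maps $L^{q'}_t$ to $L_t^q$ with polynomial weights. Hence $\|1_{r\le R_1}b(D_t)F\|_Z\lesssim\|F\|_Y$. The interior $W^{2,q'}$ estimate for $-\Delta v=b(D_t)F-\partial_t^2v-V_\infty v$ then controls $\nabla v$ on the support of $\nabla J$. So $\|F_1\|_Z\lesssim\|F\|_Y$.

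\Part{2}{Sources in a cylinder}
Let $\chi\in C_0^\infty(\R^n)$ equal one for $r\le R_1$. By \eqref{eq:id} we can choose $\beta$ with $\omega+\vartheta<\beta<1$. By Lemma \ref{le:lap}, the symbol $\tilde b(\lambda)\chi\RR(\lambda+i0)\chi$ is compactly supported and $\beta$-H\"older, with values in the operators from $Q^*$ to $Q$.

Decompose its kernel smoothly into pieces with $\jb t\approx\Lambda$. The piece at $\Lambda$ has norm $O(\Lambda^{-\beta})$ from $L_t^2Q^*$ to $L_t^2Q$, by Plancherel's theorem. It has norm $O(\Lambda^{1-\beta})$ on the corresponding $L_t^\infty$ spaces, since the kernel is $O(\jb t^{-\beta})$. So its norm on the $L_t^q$ spaces is $O(\Lambda^{\vartheta-\beta})$. It moves supports in time by $O(\Lambda)$, so the weight $\jb t^\omega$ costs at most $\Lambda^\omega$. We sum over $\Lambda$ and use $L^{q'}\subset Q^*$. For $w=E^{\tilde b}F_1$ this gives
\[
\sup_\Lambda\Lambda^\omega\|\chi w\|_{L^q_tQ(\Lambda\le\jb t<2\Lambda)}\lesssim\|F_1\|_Z .
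\]
Since $Q\subset L^q$, this bounds $(1-J)w$ in $X$. It also bounds $[\Delta,J]w$ in $Z$. By the second identity in \eqref{eq:glue}, $Jw$ is a sum of operators of the type $E_\infty^b$ applied to $JF_1$ and $[\Delta,J]w$. Part 1 therefore bounds $Jw$ in $X$.
\end{proof}

\subsection{Estimate at all frequencies}

For dyadic $1\le U\le T$, let
\[
B(T,U):=\{T\le t<2T,\ U\le t-r<2U\},\qquad e:=\frac2{p-1}-\frac{n+1}q .
\]

\begin{lemma}\label{le:full}
Let $F\in L^{q'}$ be supported in $B(T',U')$, and put $\mathfrak m=\iint|F|h\,dx\,dt$. Then $EF=0$ on $B(T,U)$ if $U<U'$. If $U\ge U'$, then
\begin{multline}\label{eq:full}
\Big(\frac TU\Big)^{\gamma}\|EF\|_{L^q(B(T,U))}\lesssim
\Big(\frac{T'}{U'}\Big)^{\frac1q+\iota}\Big(\frac{U'}U\Big)^{\omega}U'^{\,2\eta}\|F\|_{L^{q'}}\\
+\mathfrak m\sum_{T'\le L\le U}\Big(\frac LU\Big)^{\omega}L^{-e}\theta(L),
\end{multline}
where the sum is over dyadic $L$.
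\end{lemma}

\begin{proof}
The first statement is finite propagation speed. For any $L>0$ and any source $\tilde F$, Lemma \ref{le:unit} rescales to
\begin{multline}\label{eq:scaled}
\|b(LD_t)E\tilde F\|_{L^q(B(T,U))}\\
\lesssim L^{2\eta}\jb{T/L}^{-\gamma}\jb{U/L}^{-\kappa\gamma}
\big\|\jb{(|t|+r)/L}^{\frac1q+\iota}\jb{(t-r)/L}^{\frac\kappa q}\tilde F\big\|_{L^{q'}} .
\end{multline}
Let $\psi\in C_0^\infty(\R\setminus\{0\})$ be even, with $\sum_L\psi(L\lambda)=1$ for $\lambda\ne0$, where $L\in2^{\mathbb Z}$. Take $\varphi\in C_0^\infty((2,3))$ with integral one and many vanishing higher moments, and put $\varphi_M(t)=M^{-1}\varphi(t/M)$. We write
\[
EF=(EF-\varphi_M*_tEF)+\varphi_M*_tEF,\qquad
M:=\begin{cases}U,&U<8T',\\T',&U\ge8T'.\end{cases}
\]
If $U<8T'$, the second term vanishes on $B(T,U)$, because it only involves points with $t<r$.

\Part{1}{The first term}
It equals $\sum_Lb_L(LD_t)EF$, where $b_L$ is supported in the support of $\psi$ and is $O(\min(1,(M/L)^N))$ together with its derivatives. We apply \eqref{eq:scaled} to $\tilde F=\tilde b(LD_t)F$. For each $x$, the support of $F(\cdot,x)$ has length at most $U'$. So for $L\ge U'$, H\"older's inequality in $t$ gains the factor $(U'/L)^{1/q}$. For $L\le M$, the term with index $L$ is thus bounded by
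\[
\Big(\frac TU\Big)^{-\gamma}L^{2\eta}\Big(\frac LU\Big)^\omega\Big(\frac{T'}L\Big)^{\frac1q+\iota}\|F\|_{L^{q'}}\times
\begin{cases}(U'/L)^{\kappa/q},&L\le U',\\(U'/L)^{1/q},&L\ge U'.\end{cases}
\]
The exponent of $L$ is $(1-\kappa)\eta-\iota>0$ in the first case, and $-(1-\kappa)\gamma-\iota<0$ in the second. For $L>M$, the bound from \eqref{eq:scaled} grows by at most a fixed power of $L/M$, which $(M/L)^N$ absorbs. The sum is therefore dominated by the term $L=U'$. This is the first term of \eqref{eq:full}.

\Part{2}{The second term, for $U\ge8T'$}
On $B(T,U)$ it only involves times after the support of $F$. So it equals $\varphi_{T'}*_tSF$, where
\[
SF(t)=\int_\R\frac{\sin((t-t')\sqrt H)}{\sqrt H}F(t')\,dt' .
\]
The operator $S$ is the difference of the forward and backward solution operators. On its range, an even function of $D_t$ acts as the same function of $\sqrt H$. With $\psi_0(T\lambda)=1-\sum_{L<T}\psi(L\lambda)$ and an even $\tilde b$, we get
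\[
SF=\psi_0(T\sqrt H)SF+\sum_{L<T}\tilde b(LD_t)SF_L,\qquad F_L:=\tilde b(LD_t)\psi(L\sqrt H)F .
\]

For $L\ge T'$, we have $\Psi_L\approx h/h(L)$ on the support of $F$. Hence \eqref{eq:ker} gives
\begin{equation}\label{eq:FL}
|F_L(t,x)|\lesssim\frac{\mathfrak m}{L^{n+1}h(L)}\,\Psi_L(x)\jb{(|t|+r)/L}^{-N}.
\end{equation}
We apply \eqref{eq:scaled} to $F_L$, and its time reflection to the backward solution. For $t\ge0$ the reflected estimate has the larger weight on the left, and \eqref{eq:FL} is symmetric in $t$. Since $2\eta-(n+1)/q=(n+1)/q-k$, the $L$-th term has norm at most a constant times
\begin{equation}\label{eq:Lterm}
(T/L)^{-\gamma}\jb{U/L}^{-\kappa\gamma}\,\mathfrak m\,L^{-e}\theta(L).
\end{equation}
For $T'\le L\le U$, these are the terms of the sum in \eqref{eq:full}. For $L<T'$, the same argument loses a fixed power of $T'/L$, while convolution with $\varphi_{T'}$ gains $(L/T')^N$. These terms are dominated by the bound for $L=T'$.

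For $U<L<T$, Bernstein's inequality in $t$ improves \eqref{eq:Lterm} by the factor $(U/L)^{1/q}$, because the sections of $B(T,U)$ in time have length at most $U$. The resulting bound is
\[
\mathfrak m\,T^{-\gamma}U^{1/q}\,L^{-k/2}/h(L).
\]
We have $\sigma<n/q<k/2$, as $\gamma>0$. So by \eqref{eq:adm} the sum of these bounds is dominated by the value at $L=U$, which occurs in \eqref{eq:full}.

Finally, \eqref{eq:ker} gives $|\psi_0(T\sqrt H)SF|\lesssim\mathfrak m\,T^{-k}\Psi_T/h(T)$ for $|t|\lesssim T$. Its $L^q$ norm on $B(T,U)$ is $O(\mathfrak m\,T^{-k}(T^nU)^{1/q}/h(T))$. This is the last displayed bound with $L=T$.
\end{proof}

\section{Long-time existence}\label{sec:5}

We prove part (2) of Theorem \ref{th:1}. A computation gives
\[
2\gamma-e=2\delta/q>\delta/p,\qquad (p-1)e=2\eta .
\]
Fix $\kappa<1$ so close to $1$ that $d:=\omega-e>\delta/p$. Then fix $\iota$ so small that also $1/q+\iota<p\gamma$. All sums below are over dyadic numbers at least $1$.

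\Part{1}{The majorant}
Let $\lambda\in(0,1)$ be a small constant, let $y_*$ solve \eqref{eq:y} with $\varepsilon/\lambda^2$ in place of $\varepsilon$, and let $T_*=\frac12\TT(\varepsilon/\lambda^2)$. In this section $y:=\lambda y_*$. By \eqref{eq:y} and Lemma \ref{le:bd}, on $[1,T_*)$ we have
\begin{equation}\label{eq:super}
\varepsilon\theta\le\lambda y,\qquad\int_1^t\KK(t,s)y(s)^p\frac{ds}s\le\lambda^{p-1}y(t),\qquad y\lesssim\lambda .
\end{equation}
Define
\[
\KK_*(L,s):=\sum_{s\le\tau\le L}\frac{\theta(L)}{\theta(\tau)}\Big(\frac s\tau\Big)^\delta,\qquad W(U):=\sum_{L\le U}\Big(\frac LU\Big)^dy(L).
\]
If $s\le L/8$ and $s'\in[s,2s]$, then $\KK_*(L,s)\lesssim\KK(L,s')$ and $y(s)\lesssim y(s')$. If $L/8<s\le L$, then $\KK_*(L,s)\lesssim1$ and $y(s)^p\lesssim\lambda^{p-1}y(L)$. Since $d>\delta/p$, Young's inequality for sequences gives
\[
\sum_{s\le\tau}s^\delta W(s)^p\lesssim\sum_{s\le\tau}s^\delta y(s)^p .
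\]
Combining these facts with \eqref{eq:super}, we get for $L<T_*$
\begin{equation}\label{eq:close}
\sum_{s\le L}\KK_*(L,s)W(s)^p\lesssim\sum_{s\le L}\KK_*(L,s)y(s)^p\lesssim\lambda^{p-1}y(L).
\end{equation}

\Part{2}{The iteration}
Shift the initial time to $t=2$, so that solutions are supported in $\{t-r\ge1\}$. For functions on $2\le t<T_*$ with this support, set
\[
\|u\|_*:=\sup_{U\le T<T_*}\frac{(T/U)^\gamma U^e}{W(U)}\,\|u\|_{L^q(B(T,U))} .
\]
Let $|F|\le|u_1|^{p-1}|u_2|$ with $\|u_1\|_*,\|u_2\|_*\le1$, and extend $F$ by zero. By H\"older's inequality,
\[
\|F\|_{L^{q'}(B(T',U'))}\le(T'/U')^{-p\gamma}U'^{\,-pe}W(U')^p .
\]
By \eqref{eq:adm}, $\|h\|_{L^q(B(T',U'))}\lesssim h(T')(T'^nU')^{1/q}$. Multiplying the two bounds gives
\[
\iint_{B(T',U')}|F|h\lesssim\frac1{\theta(T')}\Big(\frac{U'}{T'}\Big)^\delta W(U')^p .
\]
Insert these estimates in Lemma \ref{le:full} and sum over $T'$ and $U'$. In the first term of \eqref{eq:full}, the sum over $T'\ge U'$ converges because $1/q+\iota<p\gamma$. Using $\KK_*(L,L)=1$ and \eqref{eq:close}, we obtain
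\begin{align*}
\Big(\frac TU\Big)^\gamma U^e\|EF\|_{L^q(B(T,U))}
&\lesssim\sum_{L\le U}\Big(\frac LU\Big)^d\Big[W(L)^p+\sum_{s\le L}\KK_*(L,s)W(s)^p\Big]\\
&\lesssim\lambda^{p-1}W(U).
\end{align*}
By homogeneity,
\begin{equation}\label{eq:nl}
\|EF\|_*\lesssim\lambda^{p-1}\|u_1\|_*^{p-1}\|u_2\|_* .
\end{equation}

Let $u_0$ be the linear solution. Its energy is $O(\varepsilon^2)$, so it is $O(\varepsilon)$ in $L^q$ on bounded time intervals. Take a smooth $\zeta(t)$ with $\zeta=0$ near $t=2$ and $\zeta=1$ for $t\ge3$. Then
\[
u_0=(1-\zeta)u_0+E\big([\partial_t^2,\zeta]u_0\big),
\]
and the source here is compactly supported and $O(\varepsilon)$ in $L^2$. Lemma \ref{le:full} gives
\[
(T/U)^\gamma U^e\|u_0\|_{L^q(B(T,U))}\lesssim\varepsilon\sum_{L\le U}(L/U)^d\theta(L).
\]
So $\|u_0\|_*\lesssim\lambda$ by \eqref{eq:super}.

Together with \eqref{eq:nl}, this shows that $u\mapsto u_0+E|u|^p$ is a contraction of the unit ball of $\|\cdot\|_*$ once $\lambda$ is small. The choice of $\lambda$ does not depend on $\varepsilon$. The fixed point is a solution, and so $T_\varepsilon\ge\frac12\TT(\varepsilon/\lambda^2)-2$. \qed

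\section{The criteria for global existence}\label{sec:6}

\subsection{Necessary conditions, and the end of the proof of Theorem \ref{th:1}}

Suppose that $\TT(\varepsilon)=\infty$ for some $\varepsilon>0$. We show that \eqref{eq:two} holds. By Lemma \ref{le:bd}, $y$ is bounded.

For $s\le t/2$, restricting $\tau$ to $[t/2,3t/4]$ in \eqref{eq:y} gives $\KK(t,s)\gtrsim(s/t)^\delta$. If $\delta\le0$, then
\[
y(t)\gtrsim\int_1^{t/2}y(s)^p\,\frac{ds}s .
\]
So $y$ is bounded below for large $t$, and then the right side is unbounded. This is a contradiction, and hence $p>p_S$.

Next let $m=y/\theta=G/t$. For $t\ge4s$, restricting $\tau$ to $[s,2s]$ gives $\KK(t,s)\gtrsim\theta(t)/\theta(s)$. Therefore
\[
m(4t)\ge\tilde m(t):=\varepsilon+c\int_1^t\theta^{p-1}m^p\,\frac{ds}s .
\]
We claim that $m(4t)\lesssim m(t)$ for $t\ge2$. By Taylor's formula, the values of $G$, $tG'$ and $t^2G''$ at $t/2$ are $O(G(t))$. Since $y$ is bounded, \eqref{eq:ode} on $[t/2,4t]$ is, after rescaling, a linear system with bounded coefficients. Gronwall's inequality proves the claim. Consequently $t\tilde m'\gtrsim\theta^{p-1}\tilde m^p$. As $\tilde m$ is finite for all $t$, it follows that $\int^\infty\theta^{p-1}dt/t<\infty$.

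We can now prove the last statement of Theorem \ref{th:1}. If $\TT(\varepsilon)=\infty$, then $p>p_S$, and the same holds for all smaller $\varepsilon$, so part (2) gives global solutions. If $\TT(\varepsilon)<\infty$ for every $\varepsilon$, part (1) gives data that blow up for every $\varepsilon$. We have also proved part (1) of Theorem \ref{th:2}. \qed

\subsection{Proof of parts (2) and (3) of Theorem \ref{th:2}}

Let $\delta>0$. Suppose first that, for some $c>0$,
\begin{equation}\label{eq:dec}
\theta(t)\lesssim(\tau/t)^c\,\theta(\tau),\qquad1\le\tau\le t .
\end{equation}
Then $\theta$ is bounded and $\KK(t,s)\lesssim(s/t)^{c'}$ for some $c'>0$. So a small constant is a supersolution of \eqref{eq:y} for small $\varepsilon$. In the situation of part (3), Lemma \ref{le:h} gives \eqref{eq:dec} with $c=\frac{n+A-2}2-\frac2{p-1}$. This is positive for $p>p_F(A)$, which proves part (3).

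Now let $h$ be regularly varying and assume \eqref{eq:two}. Then $\theta$ is regularly varying with an index $\nu\le0$. If $\nu<0$, then \eqref{eq:dec} holds. If $\nu=0$, then $\theta(s)/\theta(\tau)\lesssim(\tau/s)^{\delta/2}$ for $\tau\ge s$, so $\KK(t,s)\lesssim\theta(t)/\theta(s)$. By \eqref{eq:two}, $2\varepsilon\theta$ is then a supersolution for small $\varepsilon$.

Finally, suppose that $r^2V\to V_0$ and that $h$ is given by Lemma \ref{le:h}, so that $r^{(n-2)/2}h(r)$ is nondecreasing. By Harnack's inequality, any sequence of functions $h(R_jx)/h(R_j)$ with $R_j\to\infty$ has a subsequence converging locally uniformly to a positive solution for the potential $V_0r^{-2}$. Multiply the spherical mean of the limit by $r^{(n-2)/2}$. The result is a combination of $r^{\pm(A-2)/2}$, or of $1$ and $\ln r$ if $A=2$. It is positive and nondecreasing on $(0,\infty)$ and equals $1$ at $r=1$, so it is $r^{(A-2)/2}$. Hence $h$ is regularly varying with index $(A-n)/2$. \qed

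\subsection{Proof of Theorem \ref{th:3}}

We prescribe $\Theta(s)=\ln\theta(e^s)$, which determines a radial function $h$, and set $V=\Delta h/h$. Since $p<1+4/n$, we can fix
\[
0<\nu<\frac2{p-1}-\frac n2 .
\]
Fix also $K>\delta$ and a small $\alpha>0$. For large $s$, let $\Theta$ decrease with slope $-2K$ until it meets the line $-Ks$. Then let it increase with slope $\nu$ until it meets the line $-\alpha s$, and repeat. For small $r$, let $h$ be constant. We round off all corners over intervals of a fixed large length, which changes $\Theta$ by $O(1)$.

With $\ell(s)=\ln h(e^s)$, we have
\[
r^2V=\ell''+\Big(\ell'+\frac{n-2}2\Big)^2-\frac{(n-2)^2}4 .
\]
By the choice of $\nu$, the bounded function $\ell'+\frac{n-2}2$ has a positive lower bound, and $\ell''$ is as small as we wish. So \eqref{eq:hardy} holds and $(V,h)$ is admissible. Moreover $\theta(t)\lesssim t^{-\alpha}$, which gives \eqref{eq:two} with a power to spare.

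Suppose that \eqref{eq:y} had a global solution. Keeping only $s\in[1,2]$ in that equation, we find
\[
y(t)\gtrsim\varepsilon^p\,\frac{\theta(t)}{\theta(\tau)}\,\tau^{-\delta},\qquad 2\le\tau\le t/4 .
\]
Let $s_j\to\infty$ be the points where $\Theta$ meets the line $-Ks$. It next meets the line $-\alpha s$ at $Ms_j$, where
\[
1<M=\frac{K+\nu}{\alpha+\nu}\le1+\frac K\nu .
\]
Taking $\tau=e^{s_j}$ and $t=e^{Ms_j}$, we get
\[
\ln y(t)\ge(K-\delta-\alpha M)s_j-O(1).
\]
For small $\alpha$ this tends to infinity, contrary to Lemma \ref{le:bd}. Hence $\TT(\varepsilon)<\infty$ for every $\varepsilon>0$, and $(V,p)$ is not stable by Theorem \ref{th:1}. \qed

\end{document}
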